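\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[english]{babel}

\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}

\title{An Explicit Test Function for Doubly Randomised Protocols
with ``Success--Nonsuccess'' Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}\small
Foss, Hajek and Turlikov showed that a multiple access channel which reports
only success or nonsuccess can be stabilised at every input rate below
$e^{-1}$. We give a short proof of their theorem, based on the one-step drift
of the function $m+(\sqrt m-\sqrt{\theta s})^2$. Here $m$ is the backlog, $s$
is its estimate and $\theta$ is an explicit constant. The proof uses no fluid
limits, needs only the first moment of the input, and covers non-integer
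parameters and initial estimates.
\end{quotation}

\section{Introduction}

This note concerns a slotted channel shared by infinitely many users. In each
slot, all waiting messages are transmitted with a common probability, and a
message gets through if it is the only one sent. The users do not know the
backlog, so they have to tune the probability from the channel feedback.

When the feedback separates empty slots, successes and collisions, every input
rate below $e^{-1}$ can be handled in this way, as shown by Hajek and van Loon
\cite{HvL} and by Mikhailov \cite{Mih}. The problem is harder when an empty
slot looks the same as a collision, since these two events call for opposite
corrections. This case was listed as open in \cite{Open} and was settled by
Foss, Hajek and Turlikov \cite{FHT}. In their ``doubly randomised'' protocols,
a common coin selects one of two transmission probabilities, and a success
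moves the backlog estimate in the direction suggested by the coin. Other
protocols of this kind and more general channels were studied later by
Chebunin \cite{Che} and by Chebunin and Foss \cite{CF}.

The proof in \cite{FHT} (we refer to the arXiv version) first locates and
orders the roots of three functions and then passes to fluid limits. Finally,
it sketches the construction of a test function, whose level curve is a
polygonal line with smoothed corners. We replace these three stages by a direct
estimate of the one-step drift of
\[
L(m,s)=m+\bigl(\sqrt m-\sqrt{\theta s}\,\bigr)^2 .
\]
Here $\theta$ is the ratio of backlog to estimate at which the two transmission
probabilities are asymptotically equally successful. Off the ray $m=\theta s$,
the corrections made after successes reduce the square on average. On the ray,
the backlog itself goes down. Near the axes, where successes are rare, the
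infinite slope of the square root at zero makes the drift negative.

We also give a short argument that takes the chain to one fixed state. It
yields convergence in total variation for all real parameters, whereas the last
step of the proof in \cite{FHT} treats the estimate as an integer. The only
result on Markov chains that we quote is the convergence theorem for a
countable state space.

Several ingredients are borrowed. The limiting drifts $a$ and $b$ below are
those of \cite{FHT}, and testing such drifts against a homogeneous function is
the approach of \cite{Mih} and \cite{FHT}. Test functions that add to the
backlog a penalty for a poor estimate have been used with ternary feedback, for
example by Tsitsiklis \cite{Tsi} and by Chang, Jin and Pettie \cite{CJP}. Our
penalty has the form of a squared Hellinger distance. The passage from drift to
recurrence is Foster's standard argument, see \cite{MT}. Our contribution is
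the choice of $L$ and the short verification that it allows.

Section 2 recalls the model and states the theorem, Section 3 proves it, and
Section 4 comments on the scope of the argument.

\section{The Model and the Protocols}

We use the model of \cite{FHT}, with slots numbered from $0$. The numbers of
arrivals $\xi_1,\xi_2,\ldots$ are i.i.d.\ non-negative integers with mean
$\lambda$. At the start of slot $n$, the backlog is $N_n\in\{0,1,\ldots\}$ and
its estimate is a real number $S_n\ge1$.

Algorithm $A_1(C,D,\beta)$ has parameters $C>0$, $D>0$ and $\beta\in(0,1)$. In
slot $n$ a fair coin $I_n\in\{0,1\}$ is tossed. Each of the $N_n$ messages is
then sent with probability $\beta/S_n$ if $I_n=0$, and with probability $1/S_n$
if $I_n=1$. The coins, the arrivals and the users' randomisations are mutually
independent. Put $J_n=1$ if exactly one message is sent, and $J_n=0$ otherwise.
Then
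\[
N_{n+1}=N_n-J_n+\xi_{n+1},\qquad
S_{n+1}=
\begin{cases}
S_n+C & \text{if } J_n=0,\\
S_n+CD & \text{if } J_n=1,\ I_n=0,\\
\max(S_n-CD,1) & \text{if } J_n=1,\ I_n=1.
\end{cases}
\]
Thus $X_n=(N_n,S_n)$ is a Markov chain. We write $\Prob_x$ and $\E_x$ when
$X_0=x$.

{\bf Definition.} The algorithm is {\it stable} if $\{X_n\}$ is Harris-ergodic,
that is, if there is a probability measure $\mu$ such that, for every state $x$,
\[
\sup_A|\Prob_x(X_n\in A)-\mu(A)|\to0\quad\text{as } n\to\infty,
\]
where $A$ ranges over Borel sets.

\begin{theorem}\label{th1}
Let $0<\lambda_0<\lambda_1<e^{-1}$. For every $C>0$ and every
$\beta\in(e\lambda_1,1)$ there is a number
$D_0=D_0(\lambda_0,\lambda_1,\beta,C)$ such that $A_1(C,D,\beta)$ is stable
whenever $D\ge D_0$ and $\lambda\in[\lambda_0,\lambda_1]$.
\end{theorem}

\begin{rem}
Theorem 1 of \cite{FHT} asserts this for some $C>0$ and for all $\beta$ in some
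interval $(\beta_1,1)$. It follows on taking, say, $C=1$ and
$\beta_1=e\lambda_1$.
\end{rem}

\section{Proof of Theorem \ref{th1}}

For $z>0$, which stands for the ratio of backlog to estimate, put
\begin{gather*}
j_1(z)=\tfrac12\beta ze^{-\beta z},\qquad j_2(z)=\tfrac12ze^{-z},\qquad
j(z)=j_1(z)+j_2(z),\\
a(z)=\lambda-j(z),\qquad b(z)=C(1-j(z))+CD(j_1(z)-j_2(z)).
\end{gather*}
Let $\theta=\ln(1/\beta)/(1-\beta)$, and note that $1<\theta<1/\beta$. Then
\begin{equation}\label{theta}
\frac{j_1(z)}{j_2(z)}=e^{(1-\beta)(z-\theta)}
\qquad\text{and}\qquad
j(\theta)=\beta\theta e^{-\beta\theta}>\beta e^{-1}>\lambda_1 .
\end{equation}
Our test function is
\[
L(m,s)=m+\bigl(\sqrt m-\sqrt{\theta s}\,\bigr)^2
      =2m+\theta s-2\sqrt{\theta ms}.
\]
At a point with $m/s=z$, its derivative along the vector $(a(z),b(z))$ equals
\[
f(z)=\bigl(2-\sqrt{\theta/z}\,\bigr)a(z)+\bigl(\theta-\sqrt{\theta z}\,\bigr)b(z).
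\]

\begin{lemma}\label{lem}
There is $D_0=D_0(\lambda_0,\lambda_1,\beta,C)\ge2$ such that $f(z)<0$ for all
$z>0$, $D\ge D_0$ and $\lambda\in[\lambda_0,\lambda_1]$.
\end{lemma}

{\sc Proof.} Write $f=g-Dh$, where
\begin{align*}
g(z,\lambda)&=\bigl(2-\sqrt{\theta/z}\,\bigr)(\lambda-j(z))
              +C\bigl(\theta-\sqrt{\theta z}\,\bigr)(1-j(z)),\\
h(z)&=C\bigl(\sqrt{\theta z}-\theta\bigr)(j_1(z)-j_2(z)).
\end{align*}
By \eqref{theta}, $h(z)>0$ for $z\ne\theta$, while $h(\theta)=0$ and
$g(\theta,\lambda)=\lambda-j(\theta)<0$. As $z\to0$ or $z\to\infty$, we have
$j(z)\to0$ and therefore $g\to-\infty$, uniformly in
$\lambda\in[\lambda_0,\lambda_1]$. So $\{g\ge0\}$ is a compact subset of
$(0,\infty)\times[\lambda_0,\lambda_1]$ on which $h>0$. Hence $g/h$ is bounded
on this set, and any $D_0\ge2$ exceeding the bound will do. \qed

From now on we fix $D\ge D_0$ and an input distribution with mean
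$\lambda\in[\lambda_0,\lambda_1]$.

{\bf Step 1: the drift.} Let $\Delta(x)=\E_xL(X_1)-L(x)$. We show that, for
some $\delta>0$ and $R<\infty$,
\begin{equation}\label{drift}
\Delta(x)\le-\delta\quad\text{for all states $x$ outside }
{\cal K}=\{(m,s):\ m\le R,\ s\le R\}.
\end{equation}
If this fails, there is a sequence of states $x=(m,s)$ with $m+s\to\infty$ and
$\liminf\Delta(x)\ge0$. Passing to a subsequence, we may assume that $z=m/s$
has a limit $z_*\in[0,\infty]$. So it is enough to prove that
$\limsup\Delta(x)<0$ whenever $m+s\to\infty$ and $z\to z_*$.

We have
\begin{equation}\label{split}
\Delta(x)=\E_x\bigl[2(N_1-m)+\theta(S_1-s)\bigr]-2\sqrt\theta\,\E_xW,
\qquad W=\sqrt{N_1S_1}-\sqrt{ms}.
\end{equation}
If $J_0=0$, neither coordinate decreases. If $J_0=1$, then $m\ge1$ and
$N_1S_1\ge(m-1)(s-CD)\ge ms-(s+CDm)$. Dividing $N_1S_1-ms$ by
$\sqrt{N_1S_1}+\sqrt{ms}$ in the latter case, we get
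\begin{equation}\label{lower}
W\ge0\quad\text{if } J_0=0,\qquad\quad
W\ge-\frac{1+CDz}{\sqrt z}\quad\text{if } J_0=1.
\end{equation}
Recall also that $m\ge1$ messages, each sent with probability $p$, produce a
success with probability $mp(1-p)^{m-1}$.

{\it Case $0<z_*<\infty$.} Both $m$ and $s$ tend to infinity. So the increment
$S_1-s$ eventually equals $C$, $CD$ or $-CD$, and the probabilities of these
three outcomes tend to $1-j(z_*)$, $j_1(z_*)$ and $j_2(z_*)$. In particular,
the mean increments of the two coordinates tend to $a(z_*)$ and $b(z_*)$. For
fixed $u$ and $v$,
\[
\sqrt{(m+u)(s+v)}-\sqrt{ms}
=\frac{us+vm+uv}{\sqrt{(m+u)(s+v)}+\sqrt{ms}}
\to\frac{u}{2\sqrt{z_*}}+\frac{v\sqrt{z_*}}2 .
\]
By \eqref{lower}, $W$ is bounded below along the sequence. Given each of the
three outcomes, we may therefore apply Fatou's lemma to the expectation over
$\xi_1$. This gives
\[
\liminf\E_xW\ge\frac{a(z_*)}{2\sqrt{z_*}}+\frac{b(z_*)\sqrt{z_*}}2 .
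\]
By \eqref{split} and Lemma \ref{lem}, $\limsup\Delta(x)\le f(z_*)<0$.

{\it Case $z_*=0$ or $z_*=\infty$.} The first expectation in \eqref{split} is
at most $2\lambda+\theta CD$, so it suffices to show that $\E_xW\to\infty$.
Since $(1-p)^{m-1}\le e^{1-mp}$, we have
$\Prob_x(J_0=1)\le ze^{1-\beta z}\to0$. By \eqref{lower},
\[
\E_x[W;\,J_0=1]\ge-(1+CDz)\sqrt z\,e^{1-\beta z}\to0 .
\]
On $\{J_0=0\}$ we have $W\ge0$. On the event $\{J_0=0,\ \xi_1\ge1\}$, whose
probability tends to $\Prob(\xi_1\ge1)>0$, we have
\[
W\ge\sqrt{(m+1)(s+C)}-\sqrt{ms}
\ge\frac{s+C(m+1)}{2\sqrt{(m+1)(s+C)}}
\ge\frac{1+Cy}{2\sqrt{(1+C)y}},
\]
where $y=(m+1)/s$ and we used $s\ge1$. Now $y=z+1/s$ has the same limit as $z$,
because $z\to0$ forces $s\to\infty$. So the right-hand side tends to infinity,
and \eqref{drift} is proved.

{\bf Step 2: reaching one state.} Let $o=(0,1)$ and
$\tau=\min\{n\ge1: X_n=o\}$. We show that, for some integer $T$ and some $q>0$,
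\begin{equation}\label{reach}
\Prob_x(\tau\le T)\ge q\quad\text{for all } x\in{\cal K}.
\end{equation}
Since $0<\lambda<1$, there is $k\ge1$ with
$\alpha:=\min\{\Prob(\xi_1=0),\Prob(\xi_1=k)\}>0$. We may enlarge $R$ so that it
is an integer and $R\ge k$. Call two consecutive slots a {\it round} if
\begin{itemize}
\item in the first slot the coin shows $0$ and nothing is sent, and the number
of arrivals is $k$ if the system is empty and $0$ otherwise;
\item in the second slot the coin shows $1$, there is a success, and nothing
arrives.
\end{itemize}
A round moves the chain along the path
\[
(m,s)\to(m',\,s+C)\to\bigl(m'-1,\ \max(s+C-CD,1)\bigr),
\]
where $m'=m$ if $m\ge1$ and $m'=k$ if $m=0$. As $D\ge2$, a round that starts in
${\cal K}$ also ends there, and its probability is at least
\[
\rho=\alpha^2\cdot\frac{(1-\beta)^R}{2}\cdot
\frac1{2(R+C)}\Bigl(\frac C{1+C}\Bigr)^R>0 .
\]
After $\lceil R/C\rceil$ rounds the estimate equals $1$, and it does so after
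each later round. At most $R$ further rounds empty the system. Hence
\eqref{reach} holds with $T=2(\lceil R/C\rceil+R)$ and $q=\rho^{T/2}$.

Starting from $o$, the chain returns to $o$ after $k$ rounds. The same is true
if these rounds are preceded by one slot without arrivals, since
$1+2C-CD\le1$. So returns in $2k$ and in $2k+1$ steps both have positive
probability, and $o$ is aperiodic.

{\bf Step 3: ergodicity.} Fix any initial state $x$, and let $\nu$ be the number
of times $0\le n<\tau$ with $X_n\in{\cal K}$. Applying \eqref{reach} at the
$(iT+1)$-th such time gives
$\Prob_x(\nu>(i+1)T)\le(1-q)\Prob_x(\nu>iT)$ for $i\ge0$. Hence
$\E_x\nu\le T/q$.

Since $0\le L(m,s)\le2m+\theta s$, each $L(X_n)$ is integrable and $\Delta$ is
bounded on ${\cal K}$. By \eqref{drift},
$\Delta\le-\delta+H{\mathbf 1}_{\cal K}$ for some constant $H>0$. Therefore
\[
0\le\E_xL(X_{\tau\wedge n})
=L(x)+\E_x\sum_{0\le i<\tau\wedge n}\Delta(X_i)
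\le L(x)-\delta\,\E_x(\tau\wedge n)+HT/q .
\]
Letting $n\to\infty$, we obtain $\E_x\tau<\infty$ for every $x$.

The states accessible from $o$ form a countable closed set. We have shown that
on this set the chain is irreducible and aperiodic, and that the mean return
time to $o$ is finite. By the classical convergence theorem
\cite[Chapter 13]{MT}, a countable chain with these properties converges in
total variation to its stationary distribution $\mu$. Thus
$d_n:=\sup_A|\Prob_o(X_n\in A)-\mu(A)|\to0$. For an arbitrary state $x$, the
Markov property and dominated convergence now give
\[
\sup_A|\Prob_x(X_n\in A)-\mu(A)|
\le\Prob_x(\tau>n)+\sum_{i=1}^n\Prob_x(\tau=i)\,d_{n-i}\to0 .
\]
Theorem \ref{th1} is proved. \qed

\section{Comments}

The assumption $\beta>e\lambda_1$ was used only in \eqref{theta}, to obtain
$j(\theta)>\lambda_1$. Since $j(\theta)=\theta e^{-\theta}$, the theorem holds
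for every $\beta\in(0,1)$ with $\theta e^{-\theta}>\lambda_1$. For example,
$\beta=1/2$ is admissible for all $\lambda_1<\frac12\ln2=0.346\ldots$

The paper \cite{FHT} ends with conjectures on two further classes of protocols,
in which the jump $CD$ is replaced by an unbounded function of the estimate.
According to \cite{FTG}, these were verified in \cite{Che}. Step 1 relies on the
jumps of $S_n$ being bounded, and we make no claim about those classes.

\end{document}
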